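\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ubQ}{\underline{\mathbb Q}}
\newcommand{\rH}{\mathrm H}
\newcommand{\aff}{\mathrm{aff}}
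\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}

\title[Polarizability without quasi-projectivity]{Polarizability of commutative group schemes without quasi-projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ancona and Fr\u{a}\c{t}il\u{a} showed that quasi-projective commutative group schemes with connected fibers are polarizable in the sense of Ng\^o. We determine the bases over which quasi-projectivity can be dropped. Over a geometrically unibranch base, every smooth commutative group scheme with connected fibers is polarizable, while every other quasi-projective base over an algebraically closed field carries one which is not. We also construct, over a normal affine surface, such a group scheme whose generic fiber is an abelian surface and whose line bundles are all algebraically trivial on that fiber. It is polarizable, but it is not quasi-projective, and none of its polarizations comes from a line bundle.
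\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Until Section~\ref{S ladic}, $B$ denotes a scheme of finite type over $\bC$. By a \emph{group over $B$} we mean a smooth, separated, commutative group scheme $\pi\colon G\to B$ of finite type, with connected fibers of constant dimension $d$. Its Tate module is the constructible sheaf
\[ T(G):=R^{2d-1}\pi_!\ubQ_G(d), \]
whose stalk at $b\in B(\bC)$ is $\rH_1(G_b,\bQ)$. We write $G_b^{\aff}$ for the largest connected affine subgroup of $G_b$. The following notion is due to Ng\^o \cite[Section~7.1.4]{Ngo}.

\begin{definition}
A \emph{polarization} on $G$ is an alternating pairing $\eta\colon T(G)\otimes T(G)\to\ubQ_B(1)$ whose stalk $\eta_b$ has kernel exactly $T(G_b^{\aff})$ for every $b$. The group $G$ is \emph{polarizable} if it has one.
\end{definition}

Ancona and Fr\u{a}\c{t}il\u{a} attach a pairing $\eta_\cL$ to each line bundle $\cL$ on $G$, and prove that it is a polarization when $\cL$ is relatively ample \cite[Theorem~1.2]{AF}. Thus quasi-projective groups are polarizable. Our main result says exactly when the hypothesis on $G$ can be removed. Recall that $B$ is (geometrically) \emph{unibranch} if the normalization $\nu\colon B^\nu\to B$ is bijective on complex points. Normal schemes are unibranch.

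\begin{theorem}\label{t main}
\leavevmode
\begin{enumerate}
\item If $B$ is unibranch, then every group over $B$ is polarizable.
\item If $B$ is quasi-projective and not unibranch, then some group over $B$ is not polarizable.
\end{enumerate}
In particular, an arbitrary $B$ is unibranch if and only if all groups over all its open subschemes are polarizable.
\end{theorem}

Part (1) comes from a statement over any base, which contains \cite[Theorem~1.2]{AF}.

\begin{theorem}\label{t precise}
Let $G$ be a group over $B$, let $U\subset B$ be a dense open subscheme, and let $\cL$ be a relatively ample line bundle on $G_U$. Then $\nu^*\eta_\cL$ extends uniquely to a pairing over $B^\nu$, and this pairing is a polarization on $G\times_BB^\nu$. It descends to a polarization on $G$ if $B$ is unibranch, or if $\cL$ extends to some line bundle on $G$.
\end{theorem}

The closest earlier results, besides \cite{AF}, are those of Raynaud. A group over a normal base is quasi-projective locally on the base \cite[Corollaire~VI.2.5]{Ray}, hence locally polarizable by \cite{AF}. It is globally quasi-projective if the base is regular \cite[Chapitre~VI]{Ray}, or if it is an abelian scheme over a unibranch base \cite[Th\'eor\`eme~XI.1.4]{Ray}. One might therefore hope to reduce Theorem~\ref{t main}(1) to \cite{AF}, at least for normal $B$, by finding an ample line bundle on $G$. This is impossible.

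\begin{theorem}\label{t example}
There exist a normal affine complex surface $S$ and a group $G$ over $S$, whose generic fiber is an abelian surface, such that every line bundle on $G$ is algebraically trivial on the generic fiber. In particular, $G$ is polarizable, but it is not quasi-projective over $S$, and $\eta_\cL=0$ for all $\cL\in\Pic(G)$.
\end{theorem}

Raynaud asked whether a quotient $G/H$ of a smooth group scheme with connected fibers over a normal noetherian integral base is quasi-projective (\cite[XV.2]{Ray}, as recalled in \cite{BR}). By Theorem~\ref{t example}, the answer is negative already for trivial $H$.

Polarizability is one of the hypotheses of Ng\^o's support inequality. For a smooth total space it can be omitted, whatever the singularities of the base.

\begin{corollary}\label{c support}
Let $f\colon X\to B$ be a projective surjective morphism of irreducible varieties, with $X$ smooth and all fibers of dimension $d$. Suppose that a group $G$ over $B$ of relative dimension $d$ acts on $X$ with affine stabilizers. Then every support $Z$ in the decomposition theorem for $f$ satisfies $\operatorname{codim}Z\le\dim G_z^{\aff}$ for general $z\in Z$.
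\end{corollary}

\begin{remark}
The corollary is local on $B$, so in its proof Theorem~\ref{t main} could be replaced by Raynaud's local theorem combined with \cite{AF}. For recent work on the support theorem, see \cite{dCFFM} for Hitchin fibrations and \cite{dCKS} for K\"ahler Lagrangian fibrations.
\end{remark}

\subsection*{Idea of the proofs}
A line bundle on $G_U$ may fail to extend, but over a unibranch base its pairing always does, because the target is a constant sheaf. The kernel at a point is computed along a smooth curve through that point. There the line bundle does extend, and it stays ample by a theorem of Raynaud.

If two branches of $B$ meet, we put a product of two elliptic curves on each, and glue them so that the two product decompositions are incompatible. Gluing by an automorphism is the classical source of non-projective abelian schemes \cite[Chapitre~XII]{Ray}. The branches are only separated \'etale locally, so we return to $B$ by a Weil restriction, after making the unwanted fibers additive.

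For Theorem~\ref{t example}, we start from the abelian surfaces over a compact Shimura curve, whose line bundles are indexed by binary quadratic forms $q$. The quadratic Taylor coefficient of a theta function of index $q$ fails to be modular, as in \cite[Section~3]{EZ}, and the defect in a direction $v$ is proportional to $q(v)$. Over a cover of the cone on the curve, we rescale the formal group at different speeds in two directions. This produces an additive fiber to which only the forms with $q(v)=0$ extend. Two such fibers, with different $v$, leave no form at all.

\subsection*{Organization of the paper}
Section~\ref{S constr} proves Theorem~\ref{t precise}. Section~\ref{S branches} gives the basic non-polarizable group. Section~\ref{S picard} constructs the group of Theorem~\ref{t example}. The proofs of Theorems~\ref{t main} and~\ref{t example} and of Corollary~\ref{c support} are completed in Section~\ref{S proof}. Section~\ref{S ladic} treats $\ell$-adic coefficients and general noetherian bases.

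\section{Construction of the polarization}\label{S constr}

The Tate module commutes with base change, and $T(G\times_BG')=T(G)\oplus T(G')$ by the K\"unneth formula. We use the following two results.
\begin{enumerate}
\item[(A)] Every line bundle $\cL$ on a group $G$ defines an alternating pairing $\eta_\cL$ on $T(G)$, compatibly with base change \cite[Section~2]{AF}.
\item[(B)] If $\cL$ is ample on $G_b$, the kernel of $(\eta_\cL)_b$ is $T(G_b^{\aff})$. This is \cite[Theorem~1.2]{AF} over a point.
\end{enumerate}

\begin{lemma}\label{l extend}
Let $B$ be normal and let $j\colon U\to B$ be a dense open immersion. Every alternating pairing on $T(G_U)$ extends uniquely to one on $T(G)$.
\end{lemma}

\begin{proof}
A connected normal analytic space stays connected after removal of a nowhere dense analytic subset. Hence $j_*\ubQ_U=\ubQ_B$, and we apply the adjunction $(j^*,j_*)$ to $\Lambda^2T(G)$.
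\end{proof}

The next lemma is contained in \cite[Th\'eor\`eme~VIII.2]{Ray}. The case we need has a short proof.

\begin{lemma}\label{l trait}
Let $G$ be a group over a discrete valuation ring. A line bundle $\cL$ on $G$ which is ample on the generic fiber is ample on the geometric special fiber $G_0$.
\end{lemma}

\begin{proof}
There is an ample line bundle $\cM$ on $G$ by \cite[Section~6.4, Theorem~1]{BLR}. For some $n>0$, the bundle $\cL^n\otimes\cM^{-1}$ has a non-zero section on the generic fiber. The special fiber is a prime divisor of the regular scheme $G$, cut out by a uniformizer. After multiplication by a power of the uniformizer, our section is therefore regular on $G$ and non-zero on $G_0$. So $\cL^n|_{G_0}\simeq\cM|_{G_0}\otimes\cO(D)$ with $D$ effective.

Line bundles on $G_0$ come from its abelian quotient \cite[Proposition~4.1]{AF}, so the theorem of the square gives $2D\sim t_a^*D+t_{-a}^*D$ for every translation $t_a$. A given point lies outside this divisor for general $a$. Thus $\cO(2D)$ is globally generated, and $\cL^{2n}|_{G_0}$ is ample.
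\end{proof}

\begin{proof}[Proof of Theorem~\ref{t precise}]
By Lemma~\ref{l extend}, $\nu^*\eta_\cL$ extends uniquely to a pairing $\eta$ over $B^\nu$. By (B), it has the required kernel at the points of $\nu^{-1}(U)$.

Let $x$ be any other complex point of $B^\nu$. Normalizing and shrinking a curve through $x$ which meets $\nu^{-1}(U)$, we get a smooth connected curve $C$, a point $c\in C$ and a map $g\colon C\to B^\nu$ with $g(c)=x$ and $g(C\smallsetminus c)\subset\nu^{-1}(U)$. Since $G_C$ is a smooth variety, the pullback of $\cL$ extends to a line bundle $\cL'$ on $G_C$. The pairings $g^*\eta$ and $\eta_{\cL'}$ agree on $C\smallsetminus c$ by (A), hence on $C$ by Lemma~\ref{l extend}. By Lemma~\ref{l trait} and (B), the kernel of $\eta_x=(\eta_{\cL'})_c$ is $T(G_x^{\aff})$. So $\eta$ is a polarization.

If $B$ is unibranch, then $\nu$ is a homeomorphism on complex points, and $\eta$ descends. If $\cL$ extends to a line bundle $\overline\cL$ on $G$, then $\eta=\nu^*\eta_{\overline\cL}$ by (A) and uniqueness. In both cases the pairing on $B$ is a polarization, as $\nu$ is surjective.
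\end{proof}

\section{The case of two branches: A gluing construction}\label{S branches}

This section produces a group which admits no polarization near a crossing. Put
\[ P=\Spec\bC[t,x,y]/(xy),\qquad P_1=\{y=0\},\qquad P_2=\{x=0\},\qquad P_0=P_1\cap P_2. \]
Fix a constant $c$ with $c(1+432c)\neq0$. Let $E$ and $F$ be the smooth loci over $P$ of the projective Weierstrass cubics
\begin{equation}\label{eq weier}
E\colon\ Y^2+tXY=X^3+t^5(ct+x+y),\qquad F\colon\ Y^2+tXY=X^3+ct^6.
\end{equation}
They are groups over $P$, they coincide over $P_0$, and their fibers over $t=0$ are $\bG_a$. Over $t=1$, the curve $F$ is a constant elliptic curve, and $E$ has discriminant $-a(1+432a)$ and $j$-invariant $-1/(a(1+432a))$, where $a=c+x+y$.

Define $H\to P$ by gluing $(E\times F)|_{P_2}$ to $(E\times F)|_{P_1}$ along the automorphism
\[ g\colon (p,p')\longmapsto(p+p',p') \]
of the closed subscheme $(F\times F)|_{P_0}$. By \cite[Th\'eor\`eme~5.4]{Fer}, $H$ is a scheme in which every finite set of points lies in an affine open subset. It is separated and of finite type, since the two pieces are. By \cite[Th\'eor\`eme~2.2]{Fer}, it is flat over $P$ and restricts to $E\times F$ over each $P_i$. Hence it is smooth. A flat $P$-scheme, such as $H\times_PH$, is glued from its restrictions to $P_1$ and $P_2$, so the group laws glue. Thus $H$ is a group over $P$.

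The scaling $(t,x,y)\mapsto\lambda(t,x,y)$ lifts to $E$ and $F$ by $(X,Y)\mapsto(\lambda^2X,\lambda^3Y)$. These lifts commute with $g$, so the scaling lifts to $H$. Consequently, three sections $t,x,y$ of a line bundle on a scheme $W$, with $xy=0$, define a group $H(t,x,y)$ over $W$, which is Zariski locally a pullback of $H$. Its fibers over $t=0$ are $\bG_a^2$.

\begin{proposition}\label{p crossing}
Let $W$ be of finite type over $\bC$, and let $x,y$ be functions on $W$ which vanish at a closed point $w$ and satisfy $xy=0$. Suppose that $w$ lies on integral closed subschemes $W_1,W_2$ with $x|_{W_1}\ne0$ and $y|_{W_2}\neq0$. Then the fiber of $H(1,x,y)$ at $w$ is an abelian surface, and every pairing on $T(H(1,x,y))$ is degenerate at $w$.
\end{proposition}

\begin{proof}
The fiber at $w$ is $F_w\times F_w$. We shrink $W$ so that $E$ is an elliptic curve over it. On $W_1$ we have $y=0$, and $x$ is not constant. So the group is $E\times F$ there, and the $j$-invariant of $E$ is not constant. By the Lang--N\'eron theorem, $E$ has finitely many torsion points over the function field of $W_1$. Hence the local system $T(E)$ on $W_1$ has no non-zero section. It is self-dual up to a twist, so it has no non-zero map to a constant sheaf either. As $T(F)$ is constant, $T(E)$ is orthogonal to $T(F)$ on $W_1$ for any pairing. The same holds on $W_2$.

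Write the stalk at $w$ as $V\oplus V$, where $V=T(F_w)$, using the product decomposition over $P_1$. From $W_1$ we see that $V\oplus0$ is orthogonal to $0\oplus V$. From $W_2$ we see that $g(V\oplus0)=V\oplus0$ is orthogonal to $g(0\oplus V)$, which is the diagonal. Therefore $V\oplus0$ is orthogonal to the whole stalk.
\end{proof}

\section{Picard groups of group schemes over a normal surface}\label{S picard}

Here we construct the group of Theorem~\ref{t example}. The main step is Proposition~\ref{p local}, which produces a degeneration to which only one line in the N\'eron--Severi group can extend.

\subsection*{Adding additive fibers}
The first lemma is a variant of the dilatations of \cite[Section~3.2]{BLR} which requires no model to start from. For a ring $R$ with a given element $t$, and variables $u=(u_1,\dots,u_d)$, let $R\{u\}\subset R[[u]]$ be the ring of series whose coefficients tend to $0$ in the $t$-adic topology.

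\begin{lemma}\label{l model}
Let $S=\Spec R$ be a normal affine variety and $t\in R$ a non-zero non-unit. Let $A$ be an abelian scheme over $R[1/t]$, and let $u$ be coordinates identifying its formal group with $\widehat\bG_a^d$. Suppose that the zero section has an affine open neighborhood $V$, and that the $R[1/t]$-algebra $\cO(V)$ has generators $f_1,\dots,f_r$ whose Taylor expansions satisfy
\[ f_i\in R\{u\}\quad\text{for all }i,\qquad f_i\in u_i+tR\{u\}\quad\text{for }i\le d. \]
Then $A$ extends to a group $G$ over $S$, with fibers $\bG_a^d$ over $t=0$, whose completion along the zero section is $\operatorname{Spf}R[[u]]$.
\end{lemma}

\begin{proof}
Put $P=R[f_1,\dots,f_d]$ and $Q_0=R[f_1,\dots,f_r]$, and let $Q$ be the normalization of $Q_0$. Since $V$ is normal, $Q[1/t]=Q_0[1/t]=\cO(V)$. The Jacobian of $f_1,\dots,f_d$ at $u=0$ is non-zero, so $P$ is a polynomial ring and $\Frac Q$ is finite over $\Frac P$. As $f_i\equiv u_i$ modulo $t$, the $t$-adic completion $\widehat P$ is identified with that of $R[u]$. It contains $R\{u\}$, hence $Q_0$. By excellence $\widehat P$ is normal, and it is flat over $P$. So the inclusion of $Q_0$ extends to a map of $P$-algebras $Q\to\widehat P$. Reducing modulo $t$, we get a closed subscheme $Z\simeq\Spec P/t=\bA^d_{R/t}$ of $\Spec Q$.

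Let $y$ be a closed point of $Z$, with image $p$ in $\Spec P$. We have maps of complete local rings
\[ \widehat{P_p}\lra\widehat{Q_y}\lra\widehat{P_p} \]
whose composite is the identity. The middle ring is normal, hence a domain, and it has the same dimension as the outer ones. So both maps are isomorphisms. Thus $\Spec Q\to\Spec P$ is \'etale along $Z$, and the section $Z$ is open in $\Spec Q/t$. Choose an open subset $X\subset\Spec Q$, \'etale over $\Spec P$, with $X\cap\{t=0\}=Z$.

The scheme $X[1/t]$ is open in $V$. We define $G$ by gluing $A$ and $X$ along it. Then $G$ is smooth and of finite type over $S$, with connected fibers. It is separated, because $X[1/t]\to X\times_SA=X[1/t]\times_SA$ is a graph. Evaluation at $u=0$ maps $Q_0$, hence $Q$, to $R$. The resulting section of $\Spec Q$ sends $\{t=0\}$ into $Z$, so the zero section of $A$ extends to $G$. Near $t=0$, the functions $f_i-f_i(0)$ for $i\le d$ are formal coordinates along it, and hence so are the $u_i$.

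It remains to extend the subtraction $\delta$ of $A$. Write the rational function $f_i\circ\delta$ on the normal variety $X\times_SX$ as $\alpha/\beta$, where $\alpha$ and $\beta$ are polynomials over $R$ in the functions $f_j$ on the two factors. Taylor expansion gives
\[ \alpha=\beta\cdot f_i(u-u')\qquad\text{in }R\{u,u'\}. \]
Let $\cO$ be the local ring of $X\times_SX$ at a closed point of $Z\times_SZ$. The $t$-adic completion of $P\otimes_RP$ contains $R\{u,u'\}$ and maps to $\widehat\cO$. By the isomorphisms above, this map sends the expansions of $\alpha,\beta$ to $\alpha,\beta$. Therefore $\alpha\in\beta\widehat\cO\cap\cO=\beta\cO$. So $f\circ\delta\in\cO$ for all $f\in Q_0$, and by normality for all $f\in Q$. Its image in $\widehat\cO$ is $f(u-u')$. Hence $\delta$ is regular near $Z\times_SZ$, which it maps to $Z$ by $(u,u')\mapsto u-u'$. We obtain a morphism $G\times_SG\to G$, and the group axioms hold by density.
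\end{proof}

\subsection*{Abelian surfaces over a Shimura curve}
Let $D$ be an indefinite quaternion division algebra over $\bQ$, with a fixed isomorphism $D\otimes\bR=M_2(\bR)$. Let $\Lambda\subset D$ be an order, and $\Gamma$ a torsion-free subgroup of finite index in its group of units of norm one. We write $\lambda\in\Lambda$ as a pair of columns $(m,n)$. For $\gamma\in\Gamma$ with bottom row $(c_\gamma,d_\gamma)$, put $j_\gamma=c_\gamma\tau+d_\gamma$, where $\tau$ lies in the upper half plane $\bH$. The quotient of $\bH\times\bC^2$ by
\[ (\tau,z)\longmapsto(\tau,z+m\tau+n),\qquad(\tau,z)\longmapsto(\gamma\tau,z/j_\gamma) \]
is the classical projective family of abelian surfaces $A\to C$ over the compact curve $C=\Gamma\backslash\bH$. We also write $A$ for its pullbacks. The factor $j_\gamma$ defines a line bundle $\omega$ on $C$. It satisfies $\omega^2=\Omega^1_C$, so it is ample.

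Let $q$ be a symmetric bilinear form on $\bR^2$. We extend it $\bC$-bilinearly, write $q(z)=q(z,z)$, and set
\[ E_q\big((m,n),(m',n')\big)=q(m,n')-q(n,m'). \]
The $E_q$ are exactly the alternating forms on $M_2(\bR)$ which are invariant under right multiplication by $\mathrm{SL}_2(\bR)$. By Zariski density, it is equivalent to ask for invariance under a subgroup of finite index in $\Gamma$. This is a rational condition, so
\[ N:=\{q\mid E_q(\Lambda,\Lambda)\subset2\bZ\} \]
is a lattice in the three-dimensional space of all $q$. For $q\in N$, let $\cM_q$ be the line bundle on $A$ whose local sections are the holomorphic functions satisfying
\begin{equation}\label{eq jacobi}
\begin{aligned}
\varphi(\tau,z+m\tau+n)&=e^{-\pi i(\tau q(m)+2q(m,z)+q(m,n))}\,\varphi(\tau,z),\\
\varphi(\gamma\tau,z/j_\gamma)&=e^{\pi ic_\gamma q(z)/j_\gamma}\,\varphi(\tau,z).
\end{aligned}
\end{equation}
These are the transformation laws of Jacobi forms \cite[Section~1]{EZ}. To see that they are consistent, write $z=x\tau+y$ with $x,y\in\bR^2$ and multiply $\varphi$ by $e^{\pi iq(x,z)}$. The two factors then become $e^{\pi iE_q((x,y),\lambda)}$ and $1$. The bundle $\cM_q$ is algebraic by GAGA, symmetric, additive in $q$, and trivial along the zero section. Its Chern class on the fibers is $E_q$, and it is relatively ample if $q$ is positive definite.

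\begin{lemma}\label{l NS}
Let $K$ be the function field of a variety dominating $C$, and $\cL$ a symmetric line bundle on $A_K$. Then $\cL^k\simeq\cM_q$ on $A_K$ for some $k>0$ and $q\in N$.
\end{lemma}

\begin{proof}
Spread $\cL$ out over a smooth variety dominating $C$. The fundamental group of this variety has image of finite index in $\Gamma$, and fixes the Chern class of $\cL$ on a fiber. So twice this class is $E_q$ for some $q\in N$. Then $\cL^2\otimes\cM_q^{-1}$ is symmetric and algebraically trivial on $A_K$, so its square is trivial.
\end{proof}

Consider the normal affine surface $Y=\Spec\bigoplus_{k\ge0}\rH^0(C,\omega^k)$. The complement $Y^\circ$ of its vertex is the $\bG_m$-bundle over $C$ which trivializes $\omega$, and
\[ \rH^1(Y^\circ,\cO)=\bigoplus_{k\in\bZ}\rH^1(C,\omega^k). \]
The cocycle $\gamma\mapsto\pi ic_\gamma\,d\tau/j_\gamma=\pi i\,d\log j_\gamma$ defines a class
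\[ \kappa\in\rH^1(C,\omega^2)\subset\rH^1(Y^\circ,\cO). \]
Up to a non-zero constant, it is the Chern class of $\omega$ in $\rH^1(C,\Omega_C^1)$. Hence $\kappa\neq0$.

The coordinate $z$ identifies the formal group of $A\to C$ with that of the vector bundle $\omega^{-1}\otimes\bC^2$. Over $Y^\circ$ it therefore gives global coordinates, still written $z$, which identify the formal group with $\widehat\bG_a^2$. For $0\ne v\in\bC^2$, let $Z_k(v)\subset A_{Y^\circ}$ be the subscheme $\{z=\zeta v,\ \zeta^k=0\}$.

\begin{lemma}\label{l jets}
If $q(v)=0$, then $\cM_q$ is trivial on every $Z_k(v)$. In general, the class of $\cM_q$ in
\[ \Pic(Z_3(v))=\Pic(Y^\circ)\oplus\rH^1(Y^\circ,\cO)\,\zeta\oplus\rH^1(Y^\circ,\cO)\,\zeta^2 \]
is $q(v)\kappa\,\zeta^2$. Here the decomposition is given by the logarithm.
\end{lemma}

\begin{proof}
The subscheme $Z_k(v)$ is pulled back from one which is finite over $C$, so by GAGA we may compute analytically. By \eqref{eq jacobi}, the restriction of $\cM_q$ is given by the cocycle $\exp(q(v)\zeta^2\pi ic_\gamma/j_\gamma)$.
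\end{proof}

\subsection*{The construction}
Fix a positive definite $q\in N$ and a vector $v\ne0$ with $q(v)=0$. Then $v,\bar v$ is a basis of $\bC^2$, and we write $z=\zeta_1v+\zeta_2\bar v$. Let $I$ be the ideal of the zero section. We replace $q$ by a multiple, so that $\cM_q$ is relatively very ample and its direct image surjects onto $\cM_q/I^8\cM_q$. Finally, we fix a trivialization of $\cM_q$ on $Z_4(v)=\{\zeta_2=\zeta_1^4=0\}$.

\begin{lemma}\label{l sections}
There is an ideal $\mathfrak a_q\subset\cO(Y)$, without zeros on $Y^\circ$, such that for every $b\in\mathfrak a_q$ there are sections $\theta,\varphi_1,\varphi_2$ of $\cM_q$ on $A_{Y^\circ}$ with
\begin{equation}\label{eq sections}
\theta|_{Z_4(v)}=b,\qquad\varphi_i\equiv\zeta_i\theta\pmod{I^8}.
\end{equation}
\end{lemma}

\begin{proof}
The local solutions $(b,\theta,\varphi_1,\varphi_2)$ of the linear conditions \eqref{eq sections} form a coherent sheaf on $Y^\circ$. By the choice of $q$, the first component maps it onto $\cO_{Y^\circ}$. As $Y^\circ$ is quasi-affine, this sheaf is generated by its global sections. Let $\mathfrak a_q$ be their image in $\cO(Y^\circ)=\cO(Y)$.
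\end{proof}

\begin{proposition}\label{p local}
Let $S_0=\Spec R_0$ be connected and \'etale over $Y$, with exactly one point $s_0$ above the vertex. Let $b\in\mathfrak a_qR_0$ be a non-zero element which vanishes at $s_0$ and has reduced divisor. Then $R=R_0[t]/(t^3-b)$ is a normal domain, and $A_{R[1/t]}$ extends to a group $G$ over $S=\Spec R$ with the following property. If $q'\in N$, and some line bundle on $G$ is isomorphic to $\cM_{q'}$ on the generic fiber, then $q'\in\bR q$.
\end{proposition}

\begin{proof}
The ring $R$ is free over $R_0$ and \'etale over it where $b\neq0$, and $t^3-b$ is an Eisenstein polynomial at each component of the divisor of $b$. So $R$ is a domain, and it is normal by Serre's criterion. Let $s$ be the unique point above $s_0$. Then $S^\circ=S\smallsetminus s$ maps to $Y^\circ$. By linearity, Lemma~\ref{l sections} gives sections $\theta,\varphi_1,\varphi_2$ on $A_{S^\circ}$ satisfying \eqref{eq sections} with $b=t^3$.

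\emph{Existence of $G$.} We apply Lemma~\ref{l model} to
\[ u_1=\zeta_1/t,\qquad u_2=\zeta_2/t^4,\qquad V=\{\theta\neq0\}\subset A_{R[1/t]}. \]
The open set $V$ is affine and contains the zero section. Since $\cM_q$ is relatively very ample and $S^\circ$ is quasi-affine, $\cO(V)$ is generated by finitely many functions $t^3\varphi/\theta$ with $\varphi\in\rH^0(A_{S^\circ},\cM_q)$. To these we add
\[ f_1=\frac{\varphi_1}{t\theta},\qquad f_2=\frac{\varphi_2}{t^4\theta}. \]

Cover $S^\circ$ by finitely many affine open sets $\Spec R'$. Over each of them, lift the trivialization of $\cM_q$ on $Z_4(v)$ to the formal neighborhood of the zero section. Sections of $\cM_q$ then become elements of $R'[[\zeta]]\subset R'\{u\}$. We have $\theta=t^3+\zeta_2h_1+\zeta_1^4h_2$ with $h_i\in R'[[\zeta]]$, so
\[ \theta/t^3=1+t(u_2h_1+u_1^4h_2). \]
This is a unit of $R'\{u\}$, as one sees from the geometric series. Therefore $t^3\varphi/\theta\in R'\{u\}$ for every $\varphi$. Moreover $I^8\subset t^8R'\{u\}$, so $\varphi_i/\theta\in\zeta_i+t^5R'\{u\}$, and thus $f_i\in u_i+tR'\{u\}$.

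The expansions of these functions do not depend on the trivializations. By normality, $t^kR=\bigcap t^kR'$ for all $k\ge0$. So the same statements hold with $R$ in place of $R'$, and Lemma~\ref{l model} gives $G$.

\emph{Line bundles on $G$.} Let $\cL$ be a line bundle on $G$ which is isomorphic to $\cM_{q'}$ on the generic fiber. Let $S^*$ be the punctured spectrum of $\cO_{S,s}$, a regular scheme of dimension one. Denote zero sections by $e$. For $p\in S^*$ we have
\[ \cO_{A,e(p)}\subset\cO_{S,p}[[\zeta]]\subset\cO_{S,p}[[u]]. \]
The last ring is faithfully flat over $\cO_{G,e(p)}$, so a rational function on $G$ which lies in it belongs to $\cO_{G,e(p)}$. Hence the birational map from $G$ to $A$ is a morphism $\rho\colon G'\to A_{S^*}$ on an open neighborhood $G'$ of the zero section in $G_{S^*}$.

The bundle $\cL\otimes\rho^*\cM_{q'}^{-1}$ is trivial on the generic fiber of $G'$. As $G'$ is regular with integral fibers, this bundle is pulled back from $S^*$. Both factors are trivial along the zero section, the first because $\cO_{S,s}$ is local. So $\cL\simeq\rho^*\cM_{q'}$ on $G'$.

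Now consider $W=\Spec\cO_{S,s}[[u]]/(u_1^3,u_2)$, which maps to $G$. It is a local scheme, so $\cL$ is trivial on it. Over $S^*$, the map $\rho$ sends $W$ to $Z_3(v)$ by $\zeta=tu_1$. Lemma~\ref{l jets} therefore gives
\[ q'(v)\,t^2\kappa=0\qquad\text{in }\rH^1(S^*,\cO). \]
By flat base change,
\[ \rH^1(S^*,\cO)=\bigoplus_{i=0}^2t^i\Big(\rH^1(Y^\circ,\cO)\otimes_{\cO(Y)}\cO_{S_0,s_0}\Big). \]
The module $\rH^1(Y^\circ,\cO)$ is supported at the vertex, and $\cO_{S_0,s_0}$ is faithfully flat over the local ring of the vertex. So $t^2\kappa\neq0$, and $q'(v)=0$. Since $q'$ is real, also $q'(\bar v)=0$. Thus $q'$ and $q$ are both multiples of $\zeta_1\zeta_2$.
\end{proof}

\begin{proposition}\label{p global}
There is a group $G$ over a normal affine surface $S$, whose generic fiber is an abelian surface, such that every line bundle on $G$ is algebraically trivial on the generic fiber.
\end{proposition}

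\begin{proof}
Choose two non-proportional positive definite forms $q_1,q_2\in N$, scaled as above. Let $f\in\cO(Y)$ be non-zero and homogeneous of odd degree. Then $1+f$ is not a square, so
\[ S_0=\Spec\cO(Y)[y,y^{-1}]/(y^2-1-f) \]
is connected. It is \'etale over $Y$, with two points $s_1,s_2$ above the vertex.

Let $k\geq1$ be so large that $\mathfrak m_{s_i}^k\subset\mathfrak a_{q_i}\cO_{S_0,s_i}$ for $i=1,2$. Let $b_i$ be a general linear combination of generators of the ideal $\mathfrak m_{s_i}^k\subset\cO(S_0)$. By Bertini's theorem, the divisors of $b_1$ and $b_2$ are reduced and meet in a finite set, and $b_1(s_2)\ne0\ne b_2(s_1)$. Replace $S_0$ by an affine open subset which contains $s_1,s_2$ and avoids that finite set. Put
\[ S=\Spec\cO(S_0)[t]/(t^3-b_1b_2). \]
Proposition~\ref{p local} applies with $b=b_1b_2$, to $q_1$ over $S_0[1/b_2]$ and to $q_2$ over $S_0[1/b_1]$. These open sets cover $S_0$, and over their intersection both groups are $A$. So they glue to a group $G$ over the normal affine surface $S$.

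Let $\cL\in\Pic(G)$. By Lemma~\ref{l NS}, a positive power of $\cL\otimes[-1]^*\cL$ is isomorphic to some $\cM_{q'}$ on the generic fiber. By Proposition~\ref{p local}, we have $q'\in\bR q_1\cap\bR q_2=0$. The N\'eron--Severi group of an abelian variety is torsion-free and $[-1]$ acts trivially on it, so the class of $\cL$ there is zero.
\end{proof}

\begin{remark}
Chapter~XI of \cite{Ray} contains extension theorems for symmetric ample line bundles from an abelian generic fiber, notably Th\'eor\`eme~XI.1.13, which is commonly applied to semi-abelian schemes. We have not been able to check its exact hypotheses against the original, and we do not use it. Proposition~\ref{p global} shows that, in characteristic zero, no such extension statement over normal bases can allow arbitrary additive fibers.
\end{remark}

\section{Proof of the main theorem}\label{S proof}

We now assemble the results of the three preceding sections.

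\begin{proof}[Proof of Theorem~\ref{t main}]
(1) The Tate module does not see nilpotents, so we may assume that $B$ is reduced. The generic fibers of $G$ are algebraic groups, hence quasi-projective. Ample line bundles on them spread out to a relatively ample line bundle over a dense open subset of $B$. Now apply Theorem~\ref{t precise}.

(2) Let $b$ be a closed point at which $B$ is not unibranch. The henselization of $\cO_{B,b}$ has at least two minimal primes \cite[Tag~06DM]{SP}. So there is an \'etale neighborhood $(W,w)\to(B,b)$ with at least two irreducible components through $w$.

We first embed $W$ in a finite flat cover of $B$. Let $B_\sigma$ be an affine neighborhood of $b$, where $\sigma$ is a section of an ample line bundle $\cO(1)$. By the local structure of \'etale maps \cite[Tag~00UE]{SP}, we may assume that $W$ is open in
\[ \Spec\cO(B_\sigma)[z]/(z^n+a_1z^{n-1}+\dots+a_n). \]
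For $k$ large, each $\sigma^{ki}a_i$ extends to a section of $\cO(ki)$. The monic equation with these coefficients defines a subscheme $B'$ of the total space of $\cO(k)$. The projection $h\colon B'\to B$ is finite locally free, and $W$ is open in $B'$.

Since $B'$ is quasi-projective, we may shrink $W$ so that it is affine, meets $h^{-1}(b)$ only in $w$, and equals $B'_t$ for a section $t$ of a line bundle $\cN$. Let $\mathfrak p_1,\mathfrak p_2$ be the minimal primes of $\cO(W)$ defining two components $W_1,W_2$ through $w$. Choose $x\notin\mathfrak p_1$ lying in all the other minimal primes, and $y\in\mathfrak p_1\smallsetminus\mathfrak p_2$. Both vanish at $w$, and $xy$ is nilpotent. Replacing $x$ and $y$ by powers, we get $xy=0$, so the hypotheses of Proposition~\ref{p crossing} hold. After replacing $(\cN,t)$ by a power, $tx$ and $ty$ extend to sections $x',y'$ of $\cN$ on $B'$ with $x'y'=0$. The group $H'=H(t,x',y')$ over $B'$ restricts to $H(1,x,y)$ on $W$, and has fibers $\bG_a^2$ outside $W$.

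Let $G$ be the Weil restriction of $H'$ along $h$. Locally on $B$, the bundle $\cN$ is trivial and $H'$ is affine over $H$. So every finite set of points of $H'$ above a point of $B$ lies in an affine open subset. By \cite[Section~7.6, Theorem~4 and Proposition~5]{BLR}, $G$ is then a smooth separated $B$-scheme of finite type. Filtering the fiber of $h$ over a closed point $p$ by powers of its nilradical shows that $G_p$ is an extension of $\prod_{h(p')=p}H'_{p'}$ by a connected unipotent group. Hence $G$ is a group over $B$.

As $h$ is \'etale on $W$, the diagonal is open and closed in $W\times_BB'$. Therefore
\[ G\times_BW=H(1,x,y)\times_WG'', \]
where $G''$ is the Weil restriction from the complement of the diagonal. The fiber $G''_w$ is unipotent, because the other points of $h^{-1}(b)$ lie outside $W$. Thus $G_b^{\aff}=G''_w$. A polarization on $G$ would restrict to a pairing on $T(H(1,x,y))$ which is non-degenerate at $w$. This contradicts Proposition~\ref{p crossing}.

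The last assertion of the theorem follows by applying (2) to affine open subschemes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t example}]
Take the group of Proposition~\ref{p global}. It is polarizable by Theorem~\ref{t main}. No line bundle $\cL$ on it is ample on the generic fiber, so it is not quasi-projective. Each $\eta_\cL$ vanishes over a dense open subset of $S$, hence everywhere by Lemma~\ref{l extend}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c support}]
For polarizable $G$, this is Ng\^o's support inequality; see \cite[Section~7.2]{Ngo} and \cite[Theorem~1.1]{MS}. In general, since $X$ is normal, $f=\nu\circ f'$ for a projective surjective map $f'\colon X\to B^\nu$ with fibers of dimension $d$. The action and the projection give two maps $G\times_BX\to X\to B^\nu$. Their source is integral and they agree over the normal locus of $B$, so they are equal. Thus $G\times_BB^\nu$ acts on $X$ over $B^\nu$, with the same stabilizers. It is polarizable by Theorem~\ref{t main}, so the inequality holds for the supports of $f'$.

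As $\nu$ is finite, $\nu_*$ sends an intersection complex with support $Z'$ to one with support $\nu(Z')$. So the supports of $f$ are the images of those of $f'$. Neither side of the inequality changes under $\nu$.
\end{proof}

\begin{remark}
The dimensions in Proposition~\ref{p crossing} and Theorem~\ref{t example} are minimal. If $d=1$, the zero section is a Cartier divisor which is ample on every fiber, so it defines a polarization over any base by (B). Over a normal curve, every group is quasi-projective \cite[Section~6.4, Theorem~1]{BLR}.
\end{remark}

\section{The $\ell$-adic setting}\label{S ladic}

Let now $B$ be a noetherian scheme on which the prime $\ell$ is invertible. Groups over $B$ are defined as before. In particular they are smooth, as in \cite{Ngo}; we do not treat the non-reduced fibers allowed in \cite[Section~6]{AF}. The Tate module is $R^{2d-1}\pi_!\ubQ_\ell(d)$, and a polarization is an alternating pairing with values in $\ubQ_\ell(1)$ whose kernel at every geometric point $b$ is $T(G_b^{\aff})$.

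\begin{theorem}
Let $G$ be a group over $B$.
\begin{enumerate}
\item If a line bundle $\cL$ on $G$ is ample on the fibers over the generic points of $B$, then $\eta_\cL$ is a polarization.
\item If $B$ is geometrically unibranch, then $G$ is polarizable.
\end{enumerate}
Conversely, if $B$ is quasi-projective over an algebraically closed field and not geometrically unibranch, then some group over $B$ is not polarizable.
\end{theorem}

\begin{proof}
Statements (A) and (B) hold in this setting by \cite[Theorem~6.2]{AF} and its proof. In place of curves we use the following fact \cite[Tag~054F]{SP}. For every non-generic point $b\in B$, there are a discrete valuation ring $R$ and a map $\Spec R\to B$ sending the closed point to $b$ and the generic point to a generic point of $B$. With Lemma~\ref{l trait} and (B), this gives (1).

For (2), we may assume $B$ reduced. Choose a dense open $j\colon U\to B$ and a relatively ample $\cL$ on $G_U$. The strict henselizations of $B$ are irreducible, so $j_*(\bZ/\ell^n(1))=\bZ/\ell^n(1)$ for all $n$. A non-zero multiple of $\eta_\cL$ is given by a compatible system of pairings with values in these sheaves. By adjunction, $\eta_\cL$ therefore extends uniquely to a pairing $\eta$ over $B$. For $b\notin U$, take $R$ as above, and extend $\cL$ from the generic fiber to a line bundle $\cL'$ on the regular scheme $G_R$. By the same uniqueness over $\Spec R$, the pullback of $\eta$ is $\eta_{\cL'}$, which is a polarization by (1).

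For the converse, Section~\ref{S branches} and the proof of Theorem~\ref{t main}(2) apply with lisse sheaves in place of local systems. Indeed, the properties of the cubics \eqref{eq weier} that we used hold in every characteristic, and so does the Lang--N\'eron theorem.
\end{proof}

\begin{remark}
The proof of (2) uses line bundles only over a dense open subset and over discrete valuation rings. There, a smooth separated group algebraic space of finite type is a scheme, by \cite[Th\'eor\`eme~4.B]{An} and spreading out. So (2) also holds when $G$ is only an algebraic space.
\end{remark}

\end{document}
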